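\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\s}{\sigma}

\begin{document}

\title[Non-existence of minimal catenoids: a short proof]{A short proof of the non-existence of perturbed minimal catenoids in asymptotically Schwarzschildean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textsl{Mathematics Subject Classification (MSC 2020):} Primary 53A10; Secondary 83C99, 49Q05.}

\begin{abstract}
We give an elementary proof of the theorem of Carlotto and Mondino that mass prevents a Euclidean catenoid of large neck from being deformed, by a perturbation vanishing at infinity, into a minimal surface of an asymptotically Schwarzschildean $3$-manifold. The proof consists of one pointwise expansion and one ordinary differential equation, and uses no elliptic theory.
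\end{abstract}

\maketitle

\section{Introduction}

Minimal surfaces are sensitive to the mass of an isolated gravitational system. This fact underlies the proof of the Positive Mass Theorem by Schoen and Yau \cite{SY79}. It was sharpened by Carlotto \cite{Car16}, who showed that $\R^3$ is the only asymptotically Schwarzschildean $3$-manifold of non-negative scalar curvature containing a complete, non-compact, properly embedded stable minimal surface.

Once stability is given up, examples do exist. Chodosh and Ketover \cite{CK18}, and then Mazet and Rosenberg \cite{MR18}, found minimal planes in asymptotically flat $3$-manifolds without closed minimal surfaces. For the exact Schwarzschild metric, Barbosa and Moya \cite{BM21} constructed free boundary surfaces of revolution, and Choe, Lee and Yeon \cite{CLY23} constructed surfaces of every positive genus in the doubled manifold. One might expect to obtain examples more cheaply by perturbing a Euclidean catenoid of very large neck, which lies entirely in the almost flat region. Carlotto and Mondino \cite{CM17} discovered an obstruction to doing so, and the purpose of this article is to give a short proof of their result.

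We write $F_c^\Omega$ for the normal graph of a function $\Omega(u,v)$ over the vertical catenoid of neck $c$ centered at the origin. This map and the spaces $\mathscr{E}^2$ and $\mathscr{C}^2_b$ are defined in Section \ref{sec:setup}.

\begin{theorem}[{\cite[Theorem 1.2]{CM17}}]\label{thm:main}
Let $r_0>0$, and let $e_{(\cdot)}:[0,\varepsilon_0]\to\mathscr{E}^2$ be continuous, and differentiable at $0$, with $e_0=0$. Equip $M=\R^3\setminus B_{r_0}$ with the metrics
\[
g^{m,e_m}_{ij}=\Big(1+\frac{m}{2|x|}\Big)^4\delta_{ij}+(e_m(x))_{ij}.
\]
There is $\bar c\geq r_0$ with the following property. Let $\Omega_{(\cdot)}:[0,\varepsilon_0]\to\mathscr{C}^2_b(S^1\times\R)$ be continuous, and differentiable at $0$, with $\Omega_0=0$ and with $\Omega_m(u,v)\to0$ as $v\to\pm\infty$ for each $m$. Then there are no sequences $m_i\downarrow0$ in $(0,\varepsilon_0)$ and $c_i\geq\bar c$ such that every $F^{\Omega_{m_i}}_{c_i}$ is minimal in $(M,g^{m_i,e_{m_i}})$.
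\end{theorem}

We shall deduce the theorem from an estimate for a single surface in a single metric. Set
\begin{equation}\label{eq:kappa}
\kappa:=2\int_\R\frac{(1-v\tanh v)^2\cosh^2v}{(\cosh^2v+v^2)^{3/2}}\,dv\in(0,\infty).
\end{equation}

\begin{proposition}\label{pro:shift}
There are absolute constants $\eta,C_0>0$ such that the following holds. Let $r_0,c>0$, $m\in\R$, $e\in\mathscr{E}^2$ and $\Omega\in\mathscr{C}^2_b(S^1\times\R)$, and suppose that
\[
\s:=\big(m^2+\|\Omega\|^2_{\mathscr{C}^2_b}+\|e\|_{\mathscr{E}^2}\big)^{1/2}\leq\eta c.
\]
If $F_c^\Omega$ is a minimal immersion into $(\R^3\setminus B_{r_0},g^{m,e})$, then the circular average $\omega(v):=\frac1{2\pi}\int_{S^1}\Omega(u,v)\,du$ has limits $\ell_\pm$ as $v\to\pm\infty$, and
\begin{equation}\label{eq:shift}
|\ell_++\ell_-+\kappa m|\leq C_0\,\frac{\s^2}{c}.
\end{equation}
\end{proposition}

Three comments are in order.

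\begin{remark}[Relation to the original proof]
The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{CM17}. From it we take the idea of testing the minimal surface equation against the Jacobi field $1-v\tanh v$, which produces the positive integral \eqref{eq:kappa}. The main analytic step in \cite{CM17} is Lemma 3.7, which justifies an integration by parts by proving that $\Omega$ decays exponentially together with two derivatives. This is done by estimating all Fourier modes, summing them in weighted Sobolev spaces, and applying elliptic regularity and a weighted Sobolev embedding.

We dispense with that lemma, and never obtain a rate of decay for $\Omega$. The test function does not depend on $u$, so only the zeroth mode $\omega$ matters, and the obstruction can be read off from a Wronskian. (Evaluating Green's formula against Jacobi fields at the ends is a classical device; compare \cite{KMP96,PR96}.) We also replace the successive comparisons of normals, second fundamental forms and mean curvatures in three ambient metrics \cite[Subsections 3.1 and 3.2]{CM17} by a single computation. This is possible because minimality says that a certain vector is tangent to the surface, and tangency does not depend on the metric. In particular, no normal to the perturbed surface has to be computed.
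\end{remark}

\begin{remark}[Geometric meaning]
The unit normal of the catenoid tends to $(0,0,\mp1)$ as $v\to\pm\infty$. Thus $-(\ell_++\ell_-)$ is the average amount by which the deformation widens the vertical gap between the two ends. By \eqref{eq:shift}, the mass forces this amount to be $\kappa m$ to leading order, whereas Theorem \ref{thm:main} requires it to be zero. Neither statement rules out deformations that let the ends move apart.
\end{remark}

\begin{remark}[A fixed metric]
Proposition \ref{pro:shift} does not require a family of metrics or a small mass. Fix $g^{m,e}$ with $m\neq0$. For all large $c$, a minimal graph $F^\Omega_c$ with $\Omega$ vanishing at infinity must satisfy $\|\Omega\|^2_{\mathscr{C}^2_b}\geq\kappa|m|c/(2C_0)$. Otherwise we would have $\s^2<\kappa|m|c/C_0\leq\eta^2c^2$, which is incompatible with \eqref{eq:shift}.
\end{remark}

\section{Setting and conventions}\label{sec:setup}

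\subsection{Ambient metrics}
Following \cite{CM17}, we let $\mathscr{E}^2$ be the space of $C^2$ maps $e$ from $\R^3\setminus B_{r_0}$ to the symmetric $3\times3$ matrices such that
\[
\|e\|_{\mathscr{E}^2}:=\sum_{i,j}\sum_{|\alpha|\leq2}\ \sup_{|x|\geq r_0}|x|^{2+|\alpha|}|\partial^\alpha e_{ij}(x)|<\infty,
\]
and we set $g^{m,e}_{ij}=(1+\frac m{2|x|})^4\delta_{ij}+e_{ij}$.

\subsection{Graphs over a catenoid}
For $(u,v)\in S^1\times\R$ put $\rho=\cosh v$. The catenoid of neck one and its Euclidean unit normal are
\[
F=(\rho\cos u,\ \rho\sin u,\ v),\qquad \n=\rho^{-1}(\cos u,\ \sin u,\ -\sinh v).
\]
The space $\mathscr{C}^2_b(S^1\times\R)$ consists of the $C^2$ functions with $\|\Omega\|_{\mathscr{C}^2_b}:=\sum_{|\alpha|\leq2}\sup|\partial^\alpha\Omega|<\infty$, and for such a function
\[
F_c^\Omega:=cF+\Omega\,\n .
\]

Let the indices $a,b$ range over $\{u,v\}$. On maps and functions they denote partial derivatives, and repeated indices are summed. Direct differentiation gives $|F_{ab}|\leq\rho\leq|F|$ and
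\begin{equation}\label{eq:cat}
\begin{gathered}
F_a\cdot F_b=\rho^2\delta_{ab},\qquad F_{aa}=0,\qquad \n\cdot\n_{aa}=-\n_a\cdot\n_a=-2\rho^{-2},\\
F_{ab}\cdot\n=-F_a\cdot\n_b=A_{ab},\quad\text{where }(A_{ab})=\operatorname{diag}(-1,1).
\end{gathered}
\end{equation}
Moreover, $\n$ and its first two derivatives are bounded. The Jacobi field of dilations, $\psi:=F\cdot\n=1-v\tanh v$, has derivative $\psi'=-\tanh v-v\rho^{-2}$, and so
\begin{equation}\label{eq:psi}
\psi''+2\rho^{-2}\psi=0,\qquad|\psi|\leq1+|v|,\qquad\lim_{v\to\pm\infty}\psi'(v)=\mp1 .
\end{equation}

\subsection{Notations}
Dot products and lengths are always Euclidean. The symbol $O(t)$ stands for a scalar, vector or matrix of size at most $Ct$, where $C$ is an absolute constant. In particular, $C$ is independent of the point $(u,v)$ and of $r_0,c,m,e,\Omega$.

\section{The obstruction to minimal deformations}

\subsection{The equation of a minimal graph}

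\begin{lemma}\label{lem:eq}
If $\eta\in(0,1/2)$ is a small enough absolute constant, then under the hypotheses of Proposition \ref{pro:shift} with $c=1$ one has
\begin{equation}\label{eq:pde}
\Omega_{uu}+\Omega_{vv}+2\rho^{-2}\Omega=-2m\,\frac{\rho^2\psi}{|F|^3}+O(\s^2\rho^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Write $X=F+\Omega\n$ and $g=g^{m,e}$. The difference $X-F$ and its first two derivatives are $O(\s)$. Also $|X|\geq\rho/2$, so that $f:=1+\frac m{2|X|}=1+O(\s\rho^{-1})$. Let $(\gamma^{ab})$ be the inverse of the induced metric $\gamma_{ab}=g(X_a,X_b)$, and let $\Gamma$ be the $\R^3$-valued bilinear form given by the Christoffel symbols of $g$ at $X$. The mean curvature vector is the $g$-normal part of $\gamma^{ab}(X_{ab}+\Gamma(X_a,X_b))$. Hence minimality means that
\[
V:=f^4\rho^2\gamma^{ab}\big(X_{ab}+\Gamma(X_a,X_b)\big)
\]
is a linear combination of $X_u$ and $X_v$. We shall evaluate $V\cdot\n$ in two ways.

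Since $X_a=F_a+\Omega_a\n+\Omega\n_a=O(\rho)$ and $e(X)=O(\s^2\rho^{-2})$, we get from \eqref{eq:cat} that $f^{-4}\gamma_{ab}=\rho^2\delta_{ab}-2\Omega A_{ab}+O(\s^2)$. Inverting,
\begin{equation}\label{eq:inverse}
f^4\rho^2\gamma^{ab}=\delta_{ab}+2\rho^{-2}\Omega A_{ab}+O(\s^2\rho^{-2}).
\end{equation}
Next, set $p:=-mF/|F|^3=O(\s\rho^{-2})$, and note that $X/|X|^3=F/|F|^3+O(\s\rho^{-3})$. At the point $x=X$ we therefore have $g^{ij}=\delta_{ij}+O(\s\rho^{-1})$ and
\[
\partial_kg_{ij}=-2mf^3\frac{x^k}{|x|^3}\,\delta_{ij}+\partial_ke_{ij}=2p^k\delta_{ij}+O(\s^2\rho^{-3}).
\]
Thus $\Gamma^k_{ij}=p^i\delta_{jk}+p^j\delta_{ik}-p^k\delta_{ij}+O(\s^2\rho^{-3})$, and
\begin{equation}\label{eq:gamma}
\Gamma(X_a,X_b)=(p\cdot F_a)F_b+(p\cdot F_b)F_a-\rho^2\delta_{ab}\,p+O(\s^2\rho^{-1}),
\end{equation}
which is $O(\s)$. We insert \eqref{eq:inverse}, \eqref{eq:gamma} and $X_{ab}=F_{ab}+(\Omega\n)_{ab}$ into the definition of $V$. As $F_{aa}=0$ and $F_{ab}=O(\rho)$, the result is
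\[
V=(\Omega\n)_{aa}+2\rho^{-2}\Omega A_{ab}F_{ab}+2(p\cdot F_a)F_a-2\rho^2p+O(\s^2\rho^{-1}).
\]
In particular $V=O(\s)$ and, by \eqref{eq:cat},
\begin{equation}\label{eq:Vn}
V\cdot\n=(\Omega_{aa}-2\rho^{-2}\Omega)+4\rho^{-2}\Omega+2m\,\frac{\rho^2\psi}{|F|^3}+O(\s^2\rho^{-1}).
\end{equation}

On the other hand, $V=t^aX_a$ for some $t\in\R^2$. Since $X_a=F_a+O(\s)$, for small $\eta$ we have $|V|\geq\rho|t|/2$, and so $t=O(\s\rho^{-1})$. But $X_a\cdot\n=\Omega_a$, whence $V\cdot\n=t^a\Omega_a=O(\s^2\rho^{-1})$. Comparison with \eqref{eq:Vn} gives \eqref{eq:pde}.
\end{proof}

\subsection{Circular averages at infinity}

\begin{proof}[Proof of Proposition \ref{pro:shift}]
Substituting $x=cy$ and dividing the metric by $c^2$ preserves minimality. It replaces $(r_0,c,m,e,\Omega)$ by $(r_0/c,\,1,\,m/c,\,e(c\,\cdot),\,\Omega/c)$, and so it divides $\|e\|_{\mathscr{E}^2}$ by $c^2$, while $\s$ and both sides of \eqref{eq:shift} are divided by $c$. We may therefore assume that $c=1$.

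Averaging \eqref{eq:pde} over $u\in S^1$ yields
\begin{equation}\label{eq:ode}
\omega''+2\rho^{-2}\omega=-2m\,\frac{\rho^2\psi}{|F|^3}+O(\s^2\rho^{-1}).
\end{equation}
Since $|\omega|,|m|\leq\s\leq1$, it follows that $\omega''=O((1+|v|)\rho^{-1})=O(\exp(-|v|/2))$. Hence $\omega'$ has limits at $\pm\infty$, and they vanish because $\omega$ is bounded. Integrating $\omega''$ from $\pm\infty$ then gives $\omega'=O(\exp(-|v|/2))$, so the limits $\ell_\pm$ exist.

By \eqref{eq:psi}, the Wronskian $W=\psi\omega'-\psi'\omega$ tends to $\pm\ell_\pm$ as $v\to\pm\infty$, and its derivative is $\psi\,(\omega''+2\rho^{-2}\omega)$. Using \eqref{eq:ode} and the integrability of $|\psi|\rho^{-1}$, we conclude that
\[
\ell_++\ell_-=\int_\R W'\,dv=-2m\int_\R\frac{\rho^2\psi^2}{|F|^3}\,dv+O(\s^2)=-\kappa m+O(\s^2).\qedhere
\]
\end{proof}

\subsection{End of the proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
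Let $K:=\lim_{m\downarrow0}\|e_m\|_{\mathscr{E}^2}/m$ be the norm of the derivative of $e_{(\cdot)}$ at $0$, and set
\[
\bar c:=r_0+\frac{C_0K}{\kappa}.
\]
Suppose that a curve $\Omega_{(\cdot)}$ and sequences $m_i,c_i$ as in the statement exist, and let $\s_i$ be the value of $\s$ for $(m_i,e_{m_i},\Omega_{m_i})$. The ratios $\|\Omega_{m_i}\|_{\mathscr{C}^2_b}/m_i$ are bounded, by differentiability at $0$, so $\s_i^2/m_i\to K$. In particular $\s_i\to0$, and $\s_i\leq\eta\bar c\leq\eta c_i$ for large $i$. Proposition \ref{pro:shift} then applies, with $\ell_\pm=0$ because $\Omega_{m_i}$ is bounded and vanishes at infinity. Dividing \eqref{eq:shift} by $m_i$ and letting $i\to\infty$, we obtain
\[
\kappa\leq\lim_{i\to\infty}\frac{C_0\,\s_i^2}{\bar c\,m_i}=\frac{C_0K}{\bar c}<\kappa,
\]
a contradiction.
\end{proof}

\end{document}
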